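# Steady flow past an obstacle in the hyperbolic plane: an explicit Stokes solution and a short proof without smallness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Czubak proved that outside a disc in the hyperbolic plane, the steady Stokes and Navier–Stokes equations have nontrivial, non-potential solutions with zero boundary values and finite Dirichlet integral. We prove the Stokes theorem by writing down a solution. We then give one short argument that treats both equations and produces a solution for every $L^2$ harmonic 1-form. This argument allows any compact obstacle and removes the smallness assumption in the original Navier–Stokes construction.

## 1. Introduction

Let $a>0$. We realize the hyperbolic plane $\mathbb H$ of curvature $-a^2$ as the unit disc, with coordinate $z=x+iy=re^{i\theta}$ and metric
$$
g=\sigma^2(dx^2+dy^2),\qquad \sigma=\frac{2}{a(1-r^2)} .
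$$
Let $\rho$ be the hyperbolic distance from $0$. The exterior of the geodesic disc of radius $R_0>0$ is
$$
\Omega(R_0)=\{\rho>R_0\}=\{b<r<1\},\qquad b=\tanh(aR_0/2).
$$
We identify vector fields with 1-forms through $g$, and write $\Delta=-(dd^*+d^*d)$. On an open set $\Omega\subset\mathbb H$ we consider
$$
-\Delta u+2a^2u+\lambda\nabla_uu+dp=0,\qquad d^*u=0,\qquad u|_{\partial\Omega}=0. \tag{1}
$$
This is the Stokes system if $\lambda=0$ and the Navier–Stokes system if $\lambda=1$. Put
$$
\mathbb F=\{dF\in L^2(\mathbb H):\ \Delta F=0\}.
$$
This space is infinite-dimensional, since it contains $d\operatorname{Re}z^n$ for all $n\ge1$.

### What was known

**Theorem (Chan–Czubak [1, Theorems 1.2–1.4]).** *For all $a,R_0>0$ and $\lambda\in\{0,1\}$, the system (1) on $\Omega(R_0)$ has a nontrivial solution with $\int|\nabla u|^2<\infty$ and $p\in L^2_{\rm loc}$. This solution is not a potential flow.*

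Their solutions are weak solutions in $H^1_0$. They construct a Stokes solution from each nonzero $dF\in\mathbb F$, and a Navier–Stokes solution, with an estimate, from each sufficiently small nonzero $dF$ [1, Theorems 3.6 and 4.6]. I know of no other proof. All descriptions of [1] refer to its arXiv version of August 2017.

The use of $\mathbb F$ in hyperbolic fluid dynamics goes back to [2]; see also [9]. The underlying mechanism is that divergence-free $H^1_0$ fields need not be limits of compactly supported divergence-free fields. This was identified by Heywood [7] for certain Euclidean domains, and in [3] for $\mathbb H$.

### What is new

**Theorem A.** *On $\Omega(R_0)$, the pair*
$$
u=*d\left[\Big(\frac rb-\frac br\Big)^2\sin2\theta\right],\qquad
p=2a^2(1-b^2)\Big(\frac{r^2}{b^2}+\frac1{r^2}\Big)\cos2\theta
$$
*is a classical solution of (1) with $\lambda=0$. It satisfies $\int(|u|^2+|\nabla u|^2)<\infty$, $|u|\to0$ at infinity, and $du\not\equiv0$.*

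**Theorem B.** *Let $K\subset\mathbb H$ be compact, $\Omega=\mathbb H\setminus K$, and $\lambda\in\{0,1\}$. For every $h\in\mathbb F$, the system (1) has a weak solution $(u,p)\in H^1_0(\Omega)\times L^2_{\rm loc}(\Omega)$ with the following properties.*

1. *With $u$ extended by zero, $u-h$ is orthogonal to $\mathbb F$ in $L^2(\mathbb H)$. In particular $\|u\|_{L^2}\ge\|h\|_{L^2}$, and different $h$ give different solutions.*
2. *If $h\ne0$ and $K$ has nonempty interior, then $du\not\equiv0$. So $u$ is not a potential flow.*
3. *If $\|h\|_{L^2}\le1/10$, then $\|u\|_{H^1}\le C(a,K)\|h\|_{L^2}$.*

Theorem A alone proves the Stokes case of the Chan–Czubak theorem. Theorem B, whose proof is independent of Theorem A, proves both cases: take $K=\{\rho\le R_0\}$ and $h=dx$. Section 5 shows that it also recovers the detailed statements of [1].

Theorem A needs only differentiation. The proof of Theorem B compares with the original proof as follows.

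| Task | In [1] | Here |
|---|---|---|
| Make $h$ vanish near the obstacle | Cut off $h$, then solve a divergence equation | Cut off the stream function |
| A priori bound | Hyperbolic Ladyzhenskaya and Poincaré inequalities [3, 4], and smallness of $h$ | One pointwise inequality, for every $h$ |
| Existence | Leray–Schauder on bounded annuli, then a limit | Brouwer in finite dimensions, then a limit |
| Nontriviality | A sign computation for the divergence corrector | Orthogonality of exact and compactly supported co-closed forms |
| Non-potentiality | Boundary regularity and Laurent series | Extension by zero |

The general techniques are classical. Cutting off a stream function to control the nonlinear term is due to Leray [10] and Hopf [8]. The Galerkin scheme is that of Fujita [6]; see also [11, Ch. II, §1]. The observation that makes them effective here is that a slow cutoff far from the obstacle gives a *uniformly small* field, however large $h$ is.

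## 2. Notation

Norms and integrals are hyperbolic unless $dx\,dy$ is written. We use $\langle\cdot,\cdot\rangle$ and $|\cdot|$ pointwise, and $(\cdot,\cdot)$ and $\|\cdot\|$ in $L^2$. The area element is $\sigma^2dx\,dy$. For a 1-form $v=v_1dx+v_2dy$,
$$
|v|^2=\sigma^{-2}(v_1^2+v_2^2),\qquad *v=-v_2\,dx+v_1\,dy,\qquad d^*v=-\sigma^{-2}(\partial_xv_1+\partial_yv_2). \tag{2}
$$
Thus the $L^2$ norm of $v$ and the condition $d^*v=0$ are the Euclidean ones. For a function $\psi$ we have $\Delta\psi=\sigma^{-2}(\psi_{xx}+\psi_{yy})$. The form $v=*d\psi$ satisfies
$$
d^*v=0,\qquad *dv=\Delta\psi,\qquad \Delta v=*d\Delta\psi. \tag{3}
$$

## 3. Proof of Theorem A

For $s>0$ put
$$
\psi_s=\Big(\frac rs-\frac sr\Big)^2\sin2\theta=\operatorname{Im}\Big(\frac{z^2}{s^2}-\frac{s^2}{z^2}\Big)-2\sin2\theta ,
$$
so that $u=*d\psi_b$. The imaginary part on the right is harmonic. Hence
$$
\Delta\psi_b=\frac{a^2(1-r^2)^2}{4}\cdot\frac{8\sin2\theta}{r^2}=2a^2\psi_1 .
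$$
It follows that
$$
-\Delta\psi_b+2a^2\psi_b=2a^2(\psi_b-\psi_1)=\operatorname{Im}f,\qquad f=2a^2(1-b^2)\Big(\frac{z^2}{b^2}+\frac1{z^2}\Big).
$$
Since $p=\operatorname{Re}f$, (3) and the Cauchy–Riemann equations give
$$
-\Delta u+2a^2u=*d\operatorname{Im}f=-dp,\qquad d^*u=0,\qquad *du=2a^2\psi_1\not\equiv0 .
$$
The function $\psi_b$ vanishes to second order on $r=b$, so $u=0$ there.

Finally, the components $u_1,u_2$ are smooth on the closed annulus $b\le r\le1$. The Christoffel symbols of $g$ are, up to sign, $\partial_x\log\sigma=ax\sigma$ and $\partial_y\log\sigma=ay\sigma$. So the components of $\nabla u$ are $O(\sigma)$, and $|u|+|\nabla u|\le C\sigma^{-1}$. This bound tends to $0$ as $r\to1$, and its square is integrable against $\sigma^2dx\,dy$. ∎

## 4. Proof of Theorem B

### 4.1. Weak formulation and standard tools

Put
$$
[u,v]=(\nabla u,\nabla v)+a^2(u,v),\qquad \|u\|_{H^1}^2=[u,u].
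$$
Let $\mathcal D$ be the space of smooth 1-forms with compact support in $\Omega$, and let $\mathcal V=\{\varphi\in\mathcal D:d^*\varphi=0\}$. Their closures in this norm are $H^1_0(\Omega)$ and $V$. Elements of these spaces are extended by zero to $\mathbb H$.

The Weitzenböck formula on 1-forms reads $-\Delta+2a^2=\nabla^*\nabla+a^2$. In particular,
$$
\|\varphi\|_{H^1}^2=\|d\varphi\|^2+\|d^*\varphi\|^2+2a^2\|\varphi\|^2\qquad(\varphi\in\mathcal D). \tag{4}
$$
Define
$$
N(u,\varphi)=[u,\varphi]+\lambda(\nabla_uu,\varphi).
$$
A *weak solution* of (1) is a pair $(u,p)\in H^1_0(\Omega)\times L^2_{\rm loc}(\Omega)$ with $d^*u=0$ and
$$
N(u,\varphi)+(p,d^*\varphi)=0\qquad\text{for all }\varphi\in\mathcal D. \tag{5}
$$

Besides Weyl's lemma and the Sobolev and Rellich theorems on bounded planar domains, we use two textbook facts.

* **Brouwer** [11, Ch. II, Lemma 1.4]. Let $P$ be a continuous map of a finite-dimensional inner product space to itself. If $[P(w),w]>0$ on some sphere centred at $0$, then $P$ has a zero.
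* **De Rham–Nečas** [11, Ch. I, Propositions 1.1 and 1.2]. A vector distribution on an open subset of $\mathbb R^2$ that annihilates all divergence-free test fields is the gradient of a distribution $q$. If $\nabla q\in H^{-1}(U)$ on a bounded Lipschitz domain $U$, then $q\in L^2(U)$.

The second fact serves only to recover the pressure. The same Euclidean result is quoted in [1] for that purpose.

### 4.2. A uniformly small field that equals $h$ near infinity

**Lemma.** *There is a smooth co-closed 1-form $\Psi\in H^1_0(\Omega)$ that vanishes near $K$, equals $h$ outside a compact subset of $\mathbb H$, and satisfies $|\Psi|\le a/2$ everywhere. If $\|h\|\le1/10$, it can be chosen with $\|\Psi\|_{H^1}\le C(a,K)\|h\|$.*

*Proof.* The components of $h$ are Euclidean harmonic functions. Apply the mean value property and Cauchy–Schwarz on the Euclidean disc $D_z$ with centre $z$ and radius $1-r$. Since $\sigma^{-1}\le a(1-r)$, (2) gives
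$$
|h(z)|\le a\|h\|_{L^2(D_z)} .
$$
The Euclidean area of $D_z$ tends to $0$ as $r\to1$. Therefore $m(t)=\sup_{\rho\ge t}|h|$ satisfies $m(t)\le a\|h\|$, and $m(t)\to0$ as $t\to\infty$.

Since $h$ is co-closed on the disc, $h=*dG$ for a function $G$ with $G(0)=0$. Then $\Delta G=0$ and $|dG|=|h|$. Integrating along rays gives $|G|\le\int_0^\rho m(t)\,dt$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$, and $|\chi'|\le2$. Put $\chi_R=\chi(\rho/R)$, so that $|d\chi_R|\le2/R$. For $R>0$ with $K\subset\{\rho<R\}$, define
$$
\Psi=*d(\chi_RG)=\chi_Rh+G\,{*d\chi_R}.
$$
This form is smooth and co-closed. It vanishes for $\rho\le R$ and equals $h$ for $\rho\ge2R$. Moreover,
$$
\sup|\Psi|\le m(R)+\frac2R\int_0^{2R}m(t)\,dt .
$$
The right side tends to $0$ as $R\to\infty$, so we can fix $R$ with $|\Psi|\le a/2$. The right side is also at most $5a\|h\|$. So if $\|h\|\le1/10$, we can take $R$ to depend only on $K$.

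It remains to show that $\Psi\in H^1_0(\Omega)$ and to bound its norm. We use the usual cutoff argument (compare [5, §3]). The function $*d\Psi=2\langle d\chi_R,dG\rangle+G\Delta\chi_R$ is supported in $\{\rho\le2R\}$. There $|dG|\le a\|h\|$ and $|G|\le2Ra\|h\|$. Hence
$$
\|\Psi\|+\|d\Psi\|\le C(a,R)\|h\|.
$$
Let $\Psi_n=(1-\chi_n)\Psi\in\mathcal D$. Since $|d\chi_n|\le2/n$, we have $\Psi_n\to\Psi$, $d\Psi_n\to d\Psi$ and $d^*\Psi_n\to0$ in $L^2$. By (4), the sequence $\Psi_n$ is Cauchy in $H^1$. Thus $\Psi\in H^1_0(\Omega)$, and $\|\Psi\|_{H^1}^2=\|d\Psi\|^2+2a^2\|\Psi\|^2$. ∎

### 4.3. The a priori inequality

Let $w\in\mathcal V$ and $u=\Psi+w$. The identity $du(X,Y)=\langle\nabla_Xu,Y\rangle-\langle\nabla_Yu,X\rangle$ gives
$$
\langle\nabla_uu,w\rangle=du(u,w)+\tfrac12\langle d|u|^2,w\rangle .
$$
The last term integrates to zero because $w\in\mathcal V$. By antisymmetry $du(u,w)=-du(u,\Psi)$, and pointwise
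$$
|du(u,\Psi)|\le2|\nabla u|\,|u|\,|\Psi|\le a|\nabla u|\,|u|\le\tfrac12\big(|\nabla u|^2+a^2|u|^2\big).
$$
Since $[u,w]=\|u\|_{H^1}^2-[u,\Psi]$, we conclude that
$$
N(u,w)\ \ge\ \tfrac12\|u\|_{H^1}\big(\|u\|_{H^1}-2\|\Psi\|_{H^1}\big). \tag{6}
$$

### 4.4. Existence

The space $\mathcal V$ is separable in the norm $\|\varphi\|_{H^1}+\sup|\varphi|$. Choose finite-dimensional subspaces $V_1\subset V_2\subset\cdots$ of $\mathcal V$ whose union is dense in this norm. Define a continuous map $P:V_n\to V_n$ by
$$
[P(w),\varphi]=N(\Psi+w,\varphi)\qquad(\varphi\in V_n).
$$
By (6), $[P(w),w]>0$ whenever $\|w\|_{H^1}>3\|\Psi\|_{H^1}$. So $P$ has a zero $w_n$, and $u_n=\Psi+w_n$ satisfies $N(u_n,\varphi)=0$ for all $\varphi\in V_n$. Taking $\varphi=w_n$ and using (6) gives $\|u_n\|_{H^1}\le2\|\Psi\|_{H^1}$.

A subsequence therefore converges weakly in $H^1_0(\Omega)$ to some $u$ with
$$
u\in\Psi+V,\qquad \|u\|_{H^1}\le2\|\Psi\|_{H^1}. \tag{7}
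$$
In particular $d^*u=0$.

Fix $\varphi\in\bigcup V_n$. On its compact support, $u_n\to u$ strongly in $L^2$ by Rellich's theorem, and $\nabla u_n\to\nabla u$ weakly in $L^2$. Hence $N(u,\varphi)=\lim N(u_n,\varphi)=0$. Since
$$
|N(u,\varphi)|\le\|u\|_{H^1}\|\varphi\|_{H^1}+\|u\|\,\|\nabla u\|\sup|\varphi|,
$$
density gives $N(u,\varphi)=0$ for all $\varphi\in\mathcal V$.

By (2), $\mathcal V$ is exactly the space of Euclidean divergence-free test fields on $\Omega$. So de Rham's theorem gives a distribution $p$ with
$$
N(u,\varphi)=\int p\,(\partial_x\varphi_1+\partial_y\varphi_2)\,dx\,dy=-(p,d^*\varphi)\qquad(\varphi\in\mathcal D).
$$
Let $U\subset\Omega$ be a Lipschitz domain with compact closure in $\mathbb H$. On $U$ the Euclidean and hyperbolic $H^1$ norms are equivalent, and $H^1(U)\subset L^4(U)$. Hölder's inequality then shows $N(u,\cdot)\in H^{-1}(U)$, so $p\in L^2(U)$. Thus $(u,p)$ is a weak solution.

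### 4.5. The three properties

**Property 1.** By (7), $u-h=(u-\Psi)+(\Psi-h)$ is an $L^2$ limit of smooth co-closed forms $\varphi$ with compact support in $\mathbb H$. Each such $\varphi$ satisfies $(\varphi,dF)=(d^*\varphi,F)=0$ for all $dF\in\mathbb F$. Hence $u-h\perp\mathbb F$.

**Property 2.** Since $u\in H^1_0(\Omega)$, its extension by zero lies in $H^1(\mathbb H)$, and $u$ and $\nabla u$ vanish almost everywhere on $K$. Suppose $du=0$ in $\Omega$. Then $du=0$ and $d^*u=0$ on the whole disc. These are the Cauchy–Riemann equations for $u_1-iu_2$, the function also used in [1, §3.6]. By Weyl's lemma it is holomorphic on the disc. It vanishes on the interior of $K$, so $u=0$. Property 1 then forces $h=0$.

**Property 3.** Combine (7) with the last assertion of the Lemma. ∎

## 5. The detailed statements of Chan and Czubak

Let $K=\{\rho\le R_0\}$. In [1, Theorems 3.6 and 4.6] the solutions have the form
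$$
u=\Psi'+\widetilde w,\qquad \Psi'=(\eta-1)\,dF+\beta,\qquad \widetilde w\in V.
$$
Here $\eta$ is a smooth compactly supported cutoff equal to $1$ near $K$. The corrector $\beta\in H^1$ has compact support in $\Omega$ and makes $\Psi'$ co-closed.

Our solutions have this form. Take $h=-dF$. Then $\Psi-\Psi'$ is a co-closed $H^1$ form with compact support in $\Omega$. By (2), Euclidean mollification preserves co-closedness, so $\Psi-\Psi'\in V$. Hence $\widetilde w=u-\Psi'\in V$ by (7).

For $\lambda=0$ there is only one solution in $\Psi+V$, because the difference of two solutions lies in $V$ and is $[\cdot,\cdot]$-orthogonal to $V$. So Theorem B gives exactly the Stokes solutions of [1].

For $\lambda=1$, take the corrector $\beta=-G\,{*d\eta}$, so that $\Psi'=*d((1-\eta)G)$. The last step of the Lemma's proof, with $1-\eta$ in place of $\chi_R$, gives $\|\Psi'\|_{H^1}\le C(a,R_0)\|dF\|$. Property 3 then yields $\|\widetilde w\|_{H^1}\le C(a,R_0)\|dF\|$ for small $dF$, which implies the estimate of [1, Theorem 4.6]. Existence itself holds for every $dF\in\mathbb F$.

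## References

1. C. H. Chan and M. Czubak, *Antithesis of the Stokes paradox on the hyperbolic plane*, J. Geom. Anal. 31 (2021), 5033–5072; arXiv:1708.05134.
2. C. H. Chan and M. Czubak, *Non-uniqueness of the Leray–Hopf solutions in the hyperbolic setting*, Dyn. Partial Differ. Equ. 10 (2013), 43–77.
3. C. H. Chan and M. Czubak, *Remarks on the weak formulation of the Navier–Stokes equations on the 2D hyperbolic space*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016), 655–698.
4. C. H. Chan and M. Czubak, *Liouville theorems for the stationary Navier–Stokes equation on a hyperbolic space*, arXiv:1501.04928.
5. C. H. Chan, M. Czubak and C. Pinilla Suarez, *Hodge decomposition of the Sobolev space $H^1$ on a space form of nonpositive curvature*, arXiv:1812.11764.
6. H. Fujita, *On the existence and regularity of the steady-state solutions of the Navier–Stokes equation*, J. Fac. Sci. Univ. Tokyo Sect. I 9 (1961), 59–102.
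7. J. G. Heywood, *On uniqueness questions in the theory of viscous flow*, Acta Math. 136 (1976), 61–102.
8. E. Hopf, *Ein allgemeiner Endlichkeitssatz der Hydrodynamik*, Math. Ann. 117 (1941), 764–775.
9. B. Khesin and G. Misiołek, *Euler and Navier–Stokes equations on the hyperbolic plane*, Proc. Natl. Acad. Sci. USA 109 (2012), 18324–18326.
10. J. Leray, *Étude de diverses équations intégrales non linéaires et de quelques problèmes que pose l'hydrodynamique*, J. Math. Pures Appl. 12 (1933), 1–82.
11. R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, AMS Chelsea, Providence, RI, 2001.
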